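\documentclass{ws-procs975x65}

\begin{document}

\title{COMPACT BINARY INSPIRAL IN AN UNCALIBRATED THIRD-GENERATION GRAVITATIONAL WAVE DETECTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forecasts for measuring component masses and spins with third-generation detectors usually take the detector response as known, and calibration errors are expected to put a floor under the errors of loud events. We show that the higher harmonics of a single inspiral in a single detector overcome this floor. For a smooth but otherwise unknown response we find the surviving Fisher matrix in closed form and construct an estimator that attains it. If the response has $n$ derivatives, the floor drops by a factor of order $N^n$, where $N$ is the large relative phase of the harmonics. If the response is analytic, there is no floor.
\end{abstract}
\bodymatter

\vskip 0.1cm

\emph{Inspirals and their harmonics.}
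Van Den Broeck and Sengupta\cite{source,spectroscopy} used amplitude-corrected post-Newtonian (PN) waveforms to show that a third-generation detector could measure the component masses $m_1,m_2$ of an inspiral and test the Kerr bound through the spin-orbit parameter $\beta$. Their errors, like those of later forecasts,\cite{forecasts} scale as the inverse of the signal-to-noise ratio (SNR) $\rho$. This presupposes a known response. Essick\cite{Essick} found that calibration uncertainty limits the precision reachable for loud signals, and calibration requirements are accordingly tightened as the SNR grows.\cite{Benetti}

Inspirals can themselves serve as calibrators,\cite{astrocal} but with one harmonic a smooth change of the response can exactly mimic a change of the masses and spins. Null streams\cite{SchutzSathya,Wong} require a network and do not see an error common to its members. Wong \emph{et al.}\cite{Wong} observed that higher harmonics mitigate a polarization degeneracy of that method.

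Here we remove the assumption of a known response from the mass and spin measurement, for one event in one detector. Different harmonics pass a given frequency at different times and meet the same response there, so the response cancels from their ratios. Such cancellation is the principle behind closure phases\cite{Jennison} and blind channel identification,\cite{Xu} and our filters are orthogonal scores in the sense of Neyman.\cite{Neyman} To our knowledge the resulting error laws for inspirals are new. All results are analytic, and all masses are redshifted masses.

\emph{A detector with unknown response.}
Let $x=\ln f$ range over a compact band $I$ starting at $f_s$. With noise spectrum $S_h$, the scalar product is
\[
(p|q)={\rm Re}\int_I\bar p\,q\,w\,dx,\qquad w=4f/S_h .
\]
The data are $d=(1+c)h+\xi$. Here $c(x)$ is the complex calibration error and $\xi$ is Gaussian noise, with $(p|\xi)$ of variance $\|p\|^2=(p|p)$. In the stationary phase approximation, the signal and its derivative along a direction $v$ in parameter space are finite sums,
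\begin{equation}
h=\rho\sum_k a_k e^{i\Psi_k},\qquad \partial_vh=\rho\sum_k b_k e^{i\Psi_k}.
\end{equation}
We regard $a=(a_k)$ and $b=(b_k)$ as complex vectors, with $\int|a|^2w\,dx=1$.

If the orbital frequency equals $F$ at time $t(F)$, then
\[
\Psi_k'-\Psi_l'=2\pi f\,[t(f/k)-t(f/l)],
\]
where a prime denotes $d/dx$. Let $N\ge1$ be the size of these differences. Write $M=m_1+m_2$, $\eta=m_1m_2/M^2$ and $\delta=|m_1-m_2|/M$, and let $\iota$ be the inclination. To leading order\cite{BIWW} (in geometric units)
\begin{equation}\label{sizes}
|\Psi_3'-\Psi_2'|=\frac{5\,[(3/2)^{8/3}-1]}{128\,\eta\,(\pi Mf)^{5/3}},\qquad
\Big|\frac{a_3}{a_2}\Big|=\frac98\Big(\frac32\Big)^{1/3}\delta\,\sin\iota\,(\pi Mf)^{1/3}.
\end{equation}
At 20 Hz and $\iota=\pi/3$ these are about $260$ and $0.30$ for a $(10,100)\,M_\odot$ binary, and about $1.2\times10^4$ and $0.14$ for $(1,10)\,M_\odot$. The limit $N\to\infty$ is realized by $\eta\to0$ at fixed $M$.

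Fix an integer $n\ge1$. Our standing assumption is that $w$, $1/w$, $a$, $1/|a|$ and $b$, as well as $(\Psi_k'-\Psi_l')/N$ and its reciprocal for $k\ne l$, are bounded in $C^n(I)$. The bound on $b$ fixes the scale of $v$. The letter $K$ denotes constants that depend on such bounds, but not on $\rho$, $N$ or the size $\varepsilon$ of the calibration error. We say that the second harmonic \emph{dominates} if $\sum_{k\ne2}|a_k|\le r|a_2|$ on $I$ for a fixed $r<1$.

Let $\|c\|_n^2=\sum_{j\le n}\int_I|c^{(j)}|^2dx$, and give $c$ the Gaussian prior with quadratic form $\varepsilon^{-2}\|c\|_n^2$. Marginalizing over $c$ in the joint Fisher matrix leaves the quadratic form (compare Ref.~\refcite{Essick})
\begin{equation}\label{J}
J(v)=\inf_c\Big\{\|\partial_vh-ch\|^2+\varepsilon^{-2}\|c\|_n^2\Big\}.
\end{equation}
A restricted waveform has only $k=2$. Choosing $c=b_2/a_2$ then gives $J\le K\varepsilon^{-2}$ at every SNR. This is the calibration floor.

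With several harmonics, split $b$ at each frequency as $b=sa+b_\perp$, where $s=\sum_k\bar a_kb_k/|a|^2$, and define
\begin{equation}\label{G}
G(v)=\rho^2\!\int_I|b_\perp|^2w\,dx=\rho^2\!\int_I\frac{\sum_{k<l}|a_kb_l-a_lb_k|^2}{|a|^2}\,w\,dx .
\end{equation}
This involves only derivatives of ratios of harmonics. Directions with $b_\perp\equiv0$, such as distance and arrival time, are themselves changes of response, and we count them as part of $c$. For the other directions we assume $G\ge\rho^2/K$; this is verified for PN waveforms below.

\emph{Reach in signal-to-noise ratio.}
We first show that $G$ is exactly the part of the Fisher matrix that survives.

\medskip\noindent{\bf Theorem 1.} {\it With $z=\rho\varepsilon N^{-n}$,
\begin{equation}\label{main}
1-K\big(N^{-1}+z^{2/(2n-1)}\big)\le \frac{J}{G}\le1+K\big(N^{-1}+(\rho\varepsilon)^{-2}\big).
\end{equation}
If the second harmonic dominates and $N\ge K$, then for all $\rho$ and $\varepsilon$
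\begin{equation}\label{law}
K^{-1}\big(\rho^{-1}+\varepsilon N^{-n}\big)\le J^{-1/2}\le K\big(\rho^{-1}+\varepsilon N^{-n}\big).
\end{equation}}

Thus for $1/\varepsilon\ll\rho\ll N^n/\varepsilon$ the covariance matrix is $G^{-1}$, independently of $\varepsilon$. In this range the restricted errors have already stopped improving.

\medskip\noindent\emph{Proof.}
For $k\ne l$, integration by parts gives
\begin{equation}\label{osc}
\Big|\int_I p\,e^{i(\Psi_k-\Psi_l)}dx\Big|\le KN^{-m}\sum_{j\le m}\int_I|p^{(j)}|\,dx .
\end{equation}
This holds with $m=1$ for any $p$, and with $m=n$ if $p$ vanishes near the ends of $I$.

Put $c=s$ in (\ref{J}). The diagonal terms of $\|\partial_vh-sh\|^2$ sum to $G$, and the others are $O(\rho^2/N)$ by (\ref{osc}). Since $\|s\|_n\le K$, this proves the upper bound in (\ref{main}).

For the lower bound, take a cutoff $0\le\chi\le1$ that vanishes near the ends of $I$ and equals one at distances greater than $\ell$ from them, with $|\chi^{(j)}|\le K\ell^{-j}$. Define the filter
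\[
q=\rho\,\chi\sum_k b_{\perp k}\,e^{i\Psi_k}.
\]
By (\ref{osc}), both $(q|\partial_vh)$ and $\|q\|^2$ equal $G\,[1+O(\ell+N^{-1})]$. In $(q|ch)$ the diagonal terms cancel at every frequency, because $\sum_k\bar b_{\perp k}a_k=0$. For the other terms we use (\ref{osc}) with $m=n$, together with $\int|\chi^{(j)}|dx\le K\ell^{1-j}$ for $j\geq1$ and $\sup|c^{(j)}|\le K\|c\|_n$ for $j<n$. This yields
\[
|(q|ch)|\le L\|c\|_n,\qquad L=K\rho^2N^{-n}\ell^{1-n}.
\]
Hence $(q|\partial_vh)\le\|q\|\,\|\partial_vh-ch\|+L\|c\|_n$ for every $c$. When $\ell+N^{-1}$ is small, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
J\ge\frac{(q|\partial_vh)^2}{\|q\|^2+\varepsilon^2L^2}
\ge G\,\frac{1-K(\ell+N^{-1})}{1+K(\ell+N^{-1})+Kz^2\ell^{2-2n}} .
\end{equation}
Taking $\ell=z^{2/(2n-1)}$ proves (\ref{main}). If $z$ or $N^{-1}$ is not small, the claimed bound is negative and there is nothing to prove.

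A small fixed $\ell$ in (\ref{dual}) gives $J\ge\rho^2/[K(1+z^2)]$, which is the right half of (\ref{law}). For the left half, $c=0$ gives $J\le K\rho^2$. Dominance implies $|h|\ge\rho/K$, so $c=\partial_vh/h$ has $\|c\|_n\le KN^n$ and gives $J\le KN^{2n}\varepsilon^{-2}$. \hfill$\Box$

\medskip
Only $J$ sees the prior, so the lower bound carries over to any prior whose norm controls $\|c\|_n$. For analytic responses more is true. Let $\Omega$ be a fixed disc in the complex $x$ plane, with center $x_0$ and real diameter inside $I$. Replace $\|c\|_n$ in (\ref{J}) by any norm $\|c\|_*$ whose finiteness makes $c$ holomorphic in $\Omega$, with $\sup_\Omega|c|\le K\|c\|_*$. The squared-exponential kernel in log frequency used for LIGO's calibration residuals\cite{Sun} defines such a norm.

\medskip\noindent{\bf Theorem 2.} {\it Suppose that $a_k$, $b_k$ and $(\Psi_k-\Psi_2)/N$ are holomorphic in $\Omega$ and bounded there by $K$. Suppose also that the second harmonic dominates, and that $|b_\perp(x_0)|$ and all $|a_k(x_0)|$ exceed $1/K$. Then for each sufficiently large $N$ there is a $\kappa>0$, independent of $\rho$, such that
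\[
J\ge\kappa\,\rho^{\,2-K/N}\qquad\hbox{for all }\rho\ge1 .
\]}

There is then no floor at any SNR. A restricted waveform keeps its floor whenever $\|b_2/a_2\|_*$ is finite.

\medskip\noindent\emph{Proof.}
Put $U=\sum_ka_ke^{i(\Psi_k-\Psi_2)}$ and $V=\sum_kb_ke^{i(\Psi_k-\Psi_2)}$. We claim that for large $N$ the quotient $V/U$ has a pole within $K/N$ of $x_0$.

If not, there is a sequence $N\to\infty$ along which $V/U$ is holomorphic on discs that exhaust the plane of $\zeta=N(x-x_0)$. Along a subsequence, $U$ and $V$ converge locally uniformly to
\[
U_\infty=\sum_kA_ke^{i\omega_k\zeta},\qquad V_\infty=\sum_kB_ke^{i\omega_k\zeta}.
\]
The $\omega_k$ are real and distinct, all $A_k\ne0$, and $B$ is not parallel to $A$. Applying the maximum principle on circles that avoid the zeros of $U_\infty$ shows that $V_\infty/U_\infty$ is entire. It is bounded for large $|{\rm Im}\,\zeta|$, where one exponential dominates $U_\infty$. An entire quotient of functions of exponential type is again of exponential type,\cite{Levin} so the Phragm\'en--Lindel\"of principle bounds it in the remaining strip. It is therefore constant, which makes $B$ parallel to $A$. This contradiction proves the claim.

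By dominance the pole is not real. Surround it by a small circle ${\cal C}$ that avoids the real axis and the zeros of $U$. For any holomorphic $c$, put ${\cal E}=V-cU$. The functions ${\cal E}/U$ and $V/U$ have the same principal part at the pole. Cauchy's estimate therefore gives $\max_{\cal C}|{\cal E}|\ge\kappa_1>0$, with $\kappa_1$ independent of $c$.

Let $Y^2=\rho^2\|{\cal E}\|^2+\varepsilon^{-2}\|c\|_*^2$ be the quantity minimized in (\ref{J}). Then $\|{\cal E}\|\le Y/\rho$ and $\sup_\Omega|{\cal E}|\le K_N(1+\varepsilon Y)$, where $K_N$ may depend on $N$.

In the half disc containing ${\cal C}$, the harmonic measure of the diameter seen from a point of ${\cal C}$ is $\omega\ge1-K/N$. Its density is bounded by the half-plane Poisson kernel, hence by $K_N$. Subharmonicity of $\ln|{\cal E}|$ and Jensen's inequality on the diameter give
\[
\kappa_1\le K_N\,(Y/\rho)^{\omega}(1+\varepsilon Y)^{1-\omega}.
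\]
For $\rho\ge1$ this first bounds $Y$ away from zero. So $1+\varepsilon Y$ is at most a constant times $Y$, and the same inequality gives $Y\ge{\rm const}\cdot\rho^{1-K/N}$. \hfill$\Box$

\medskip
\emph{Measuring the component masses.}
Theorems 1 and 2 concern the Fisher matrix. We now treat the full nonlinear problem, with no prior and with a response that need not be close to its nominal value. At 2.5PN order the phases are
\begin{equation}
\Psi_k=2\pi ft_c+\sum_{j\in\{0,2,3,4,5\}}(k/2)^{(8-j)/3}\,\psi_j\,e_j(f),
\end{equation}
with $e_j=f^{(j-5)/3}$ for $j<5$ and $e_5=\ln f$. Constant phases are put in the amplitudes. In terms of the chirp mass ${\cal M}=M\eta^{3/5}$ one has\cite{PW}
\begin{equation}\label{psis}
\psi_0=\frac{3}{128}(\pi{\cal M})^{-5/3},\quad
\frac{\psi_2}{\psi_0}=\frac{20}{9}\Big(\frac{743}{336}+\frac{11}{4}\eta\Big)(\pi M)^{2/3},\quad
\frac{\psi_3}{\psi_0}=4\pi M(\beta-4\pi).
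\end{equation}
We treat all five $\psi_j$ as free, so spin-spin and quadrupole terms are unconstrained. The data are
\begin{equation}
d=\rho H+\xi,\qquad H=g(x)\sum_kQ_k\,e^{i\Psi_k}.
\end{equation}
The unknown function $g$ absorbs the response and the dominant amplitude, so that $Q_2=1$. The other $Q_k$ are the PN expansions of the amplitude ratios. Each is $y^{|k-2|}$ times a polynomial of fixed degree in $y=f^{1/3}$, and we leave the complex coefficients $\alpha$ of these polynomials free. The admissible values are as follows.
\begin{itemize}
\item $g$ lies in ${\cal G}=\{\|g\|_n\le E,\ |g|\ge1/E\}$, for an arbitrary fixed $E$.
\item $\alpha$ lies in a compact set on which the second harmonic dominates and the leading coefficient $\alpha_0$ of $Q_3=\alpha_0y+\cdots$ is nonzero. By (\ref{sizes}), the latter means $\delta\sin\iota\ne0$.
\item $(t_c,\psi)/N$ lies in a compact set on which no $\Psi_k'-\Psi_l'$, $k\neq l$, vanishes in $I$.
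\end{itemize}

Let $\theta=(\psi,\alpha)$ and $R_k(\theta)=Q_ke^{i(\Psi_k-\Psi_2)}$. Let $\Pi(\theta)$ project orthogonally to the vector $R(\theta)$ at each frequency, and put
\[
(G_\chi)_{\mu\nu}=\rho^2\,{\rm Re}\int_I\chi\,|g|^2\,\langle\Pi\partial_\mu R,\Pi\partial_\nu R\rangle\,w\,dx .
\]
For $\chi=1$ this is the matrix of (\ref{G}). It does not depend on $t_c$ or $\psi$.

\medskip\noindent{\bf Theorem 3.} {\it
{\rm(a)} The matrix $G$ is positive definite. Let $N\to\infty$ with $\ln N=o(\rho^2)$ and $\rho=o(N^n)$. For each smooth $0\le\chi\le1$ that vanishes near the ends of $I$, but not identically, there is an estimator $\tilde\theta$ with the following property. For every $g\in{\cal G}$, $\rho(\tilde\theta-\theta)$ is asymptotically normal with mean zero and covariance $\rho^2G_\chi^{-1}G_{\chi^2}G_\chi^{-1}$. As $\chi\to1$ this tends to $\rho^2G^{-1}$.

{\rm(b)} If $g$ is interior to ${\cal G}$, every admissible $\theta^*$ with $|\theta^*-\theta|\le1/(KN^n)$ produces exactly the same signal for some other $g^*\in{\cal G}$. For restricted waveforms this holds whenever $|\psi^*-\psi|\le1/K$.}

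\medskip
The choice $c=s$ in the proof of Theorem 1 shows that $G^{-1}$ is also the asymptotic Cram\'er--Rao bound, so the covariance in (a) is optimal. Part (b) shows that the range of SNR in (a) cannot be extended beyond order $N^n$.

\medskip\noindent\emph{Proof.}
\emph{(i) The ratios determine $\theta$.} We have
\[
\Psi_3-\Psi_2=\sum_j\lambda_j\psi_je_j,\qquad\lambda_j=(3/2)^{(8-j)/3}-1>0 .
\]
Suppose $R(\theta^*)=R(\theta)$ on $I$. Then $\exp[i\sum_j\lambda_j(\psi_j^*-\psi_j)e_j]=Q_3/Q_3^*$. The logarithmic $y$-derivative of this identity equates two rational functions. The right one is regular at $y=0$. The left one has a pole there unless $\psi^*=\psi$. Hence $\psi^*=\psi$, and then $\alpha^*=\alpha$.

Next suppose $\Pi\partial_vR=0$ on an interval. Since $R_2=1$, this forces $\partial_vR=0$. In particular $\partial_vQ_3/Q_3=-i\sum_j\lambda_jv_je_j$, and the same argument gives $v=0$. By compactness, $G_\chi\ge\rho^2/K$ uniformly.

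\emph{(ii) Nearby signals have nearby parameters.} Consider admissible signals $H^*$ with $\|H^*-H\|\to0$ as $N\to\infty$. We claim that $t_c^*-t_c$ stays bounded, that $\theta^*-\theta\to0$, and that $g^*e^{i(\Psi_2^*-\Psi_2)}\to g$ uniformly.

It suffices to prove this along a further subsequence of any subsequence. So let $g^*\to g^\infty$ uniformly and $\alpha^*\to\alpha^\infty$. The differences $\Psi_l^*-\Psi_k$ lie in the span of $f$ and the $e_j$. This is a finite-dimensional space of analytic functions containing no nonzero constant. We may assume that each difference either converges to some $\Delta_{kl}$, in which case we call $k$ and $l$ matched, or diverges in norm.

In the divergent case $e^{i(\Psi_l^*-\Psi_k)}\to0$ weakly. Indeed, after normalization the difference tends to a nonconstant analytic function, and we can integrate by parts away from its finitely many stationary points. The same applies to two different harmonics of one signal. In particular each harmonic has at most one match.

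Consequently $\|H^*-H\|^2$ tends to the sum of $\|gQ_k-g^\infty Q_l^\infty e^{i\Delta_{kl}}\|^2$ over matched pairs, plus the squared norms of all unmatched harmonics. Each of these terms must vanish. The second harmonic of $H$ is thus matched to some $l$, and $|g|=|g^\infty Q_l^\infty|\le|g^\infty|$. Exchanging the two signals gives $|g^\infty|\le|g|$. So $|Q_l^\infty|=1$, and dominance forces $l=2$.

Therefore $t_c^*-t_c$ and $\psi^*-\psi$ converge, and each harmonic is matched to itself. It follows that $g^\infty e^{i\Delta_{22}}=g$ and $Q_k^\infty e^{i(\Delta_{kk}-\Delta_{22})}=Q_k$. The argument of step (i) now proves the claim.

\emph{(iii) A first estimate.} Let $\hat H$ maximize the likelihood over all admissible signals, and mark its parameters with hats. Then $\rho\|\hat H-H\|^2\le2(\xi|\hat H-H)$.

A ball of $\|\cdot\|_n$ can be covered by $\exp(K\tau^{-1/n})$ balls of radius $\tau$ in $L^2$. The admissible signals can therefore be covered by $\exp[K\tau^{-1/n}+K\ln(N/\tau)]$ such balls, for small $\tau$. Dudley's theorem\cite{vdVW} bounds the expected oscillation of a Gaussian process by the integral over $\tau$ of the square root of this exponent. The integral converges, and we obtain
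\[
\|\hat H-H\|^2=O_P\big(\sqrt{\ln N}/\rho\big)=o_P(1).
\]
By (ii), $\hat\theta-\theta\to0$ in probability. Also $\tilde g=\hat g\,e^{i(\hat\Psi_2-\Psi_2)}$ tends to $g$ uniformly in probability, with $\|\tilde g\|_n=O_P(1)$.

\emph{(iv) The estimator.} For $\vartheta$ in a ball of small fixed radius about $\hat\theta$, set
\[
q_\mu(\vartheta)=\chi\,\hat g\,e^{i\hat\Psi_2}\sum_k\big[\Pi(\vartheta)\,\partial_\mu R(\vartheta)\big]_k,\qquad
Z_\mu(\vartheta)=\rho^{-1}\big(q_\mu(\vartheta)\big|d\big).
\]
Let $\tilde\theta$ minimize $|Z|$ on this ball. The diagonal terms of $(q_\mu|H)$ sum to
\[
{\rm Re}\int_I\chi\,\bar{\tilde g}\,g\,\big\langle\Pi(\vartheta)\partial_\mu R(\vartheta),R(\theta)\big\rangle\,w\,dx .
\]
This vanishes at $\vartheta=\theta$, whatever $\tilde g$ and $g$ are. The off-diagonal terms are $O_P(N^{-n})=o_P(1/\rho)$ by (\ref{osc}). The $\theta$-derivatives of $R$ are bounded independently of $N$, so expanding $R(\theta)$ about $\vartheta$ gives
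\begin{equation}\label{Z}
Z(\vartheta)=-\big[\rho^{-2}G_\chi+o_P(1)+O_P(|\vartheta-\theta|)\big](\vartheta-\theta)+\frac{W(\tilde g,\vartheta)+o_P(1)}{\rho}.
\end{equation}
Here $W_\mu=(q_\mu|\xi)$. The implied constant in the third term of the bracket is deterministic, since $|\tilde g|=|\hat g|\le K$.

The filters are Lipschitz in $(\tilde g,\vartheta)$ for the $L^2$ norm, uniformly in $N$. Dudley's theorem therefore shows that $W$ is bounded in probability and stochastically equicontinuous on the relevant set.

At $\vartheta_0=\theta+\rho\,G_\chi^{-1}W(g,\theta)$, Eq.~(\ref{Z}) gives $Z=o_P(1/\rho)$. Hence $Z(\tilde\theta)=o_P(1/\rho)$ as well. Because the ball is small, (\ref{Z}) then yields first $\tilde\theta-\theta=O_P(1/\rho)$, and next $\tilde\theta-\vartheta_0=o_P(1/\rho)$. The vector $W(g,\theta)$ is Gaussian, with covariance $\rho^{-2}G_{\chi^2}+O(1/N)$ by (\ref{osc}). This proves (a).

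\emph{(v) Exact degeneracy.} The response
\[
g^*=g\,e^{i(\Psi_2-\Psi_2^*)}\,\frac{\sum_kR_k(\theta)}{\sum_kR_k(\theta^*)}
\]
reproduces $H$. By dominance, $\|g^*-g\|_n\le KN^n|\theta^*-\theta|$ for $|\theta^*-\theta|\leq1$. For restricted waveforms the fraction is absent, and so is the factor $N^n$. This proves (b). \hfill$\Box$

\medskip
How much does it cost to give up calibration? In the simplest model the answer is explicit and holds for every noise curve. Keep the phase to 2PN order and take $Q_3=\alpha_0y$, with $\alpha_0$ free. Let $\Delta$ denote errors computed from $G$. Let $\Delta_0$ denote the usual Fisher errors\cite{PW} for the second harmonic alone in a \emph{perfectly calibrated} detector, with the same band and with $t_c$, the constant phase and $\psi_0,\psi_2,\psi_3,\psi_4$ all free.

\medskip\noindent{\bf Theorem 4.} {\it Let $r_s=|Q_3(f_s)|>0$ and $C=\sqrt{1+r_s^{-2}}$. Then
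\begin{equation}\label{compare}
\Delta m_i\le\frac45\,C\,\Delta_0m_i,\qquad
\Delta\beta\le C\Big(1.04\,\Delta_0\beta+0.53\,|4\pi-\beta|\,\frac{\Delta_0M}{M}\Big).
\end{equation}}

\noindent\emph{Proof.}
We have $|b_\perp|^2=\min_c\sum_k|b_k-ca_k|^2$, so discarding harmonics can only decrease $G$. Keep $k=2,3$, and keep only the phase of their ratio. Since $|Q_3|$ increases with $f$,
\[
G(v)\ge C^{-2}\rho^2\int_I|g|^2\Big(v_\phi+\sum_j\lambda_jv_je_j\Big)^2w\,dx ,
\]
where $v_\phi$ is the variation of $\arg\alpha_0$. The right side is $C^{-2}$ times the calibrated restricted Fisher form, evaluated with $v_j$ replaced by $\lambda_jv_j$ and with $t_c$ fixed. Freeing $t_c$ can only increase errors. So a quantity with gradient $u$ in $\psi$ has error at most
\begin{equation}\label{grad}
C\,|\Lambda^{-1}u|_\Sigma,\qquad |u|_\Sigma^2=u^T\Sigma u,\quad\Lambda={\rm diag}(\lambda_j),
\end{equation}
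where $\Sigma$ is the $\psi$ block of the calibrated restricted covariance matrix.

The restricted Fisher matrix is the Gram matrix of $f^{-5/3},f^{-1},f^{-2/3},f^{-1/3},1,f$ for a positive weight. By Andr\'eief's identity, each of its minors is the integral of a product of two generalized Vandermonde determinants, and is therefore positive. Cramer's rule gives $\Sigma_{02}<0$. Suppose $u$ has only the components $u_0,u_2$, with $u_0u_2\le0$. Then all terms of $|u|_\Sigma^2$ are nonnegative, so shrinking either component decreases it.

From (\ref{psis}),
\[
d\ln\eta=-\frac1\gamma\Big(d\ln\psi_2-\frac35\,d\ln\psi_0\Big),\qquad
\gamma=\frac25-\frac{924\eta}{743+924\eta}\in\Big(0,\frac25\Big).
\]
For a mass $m$, let $p=\partial\ln m/\partial\ln\eta$ at fixed ${\cal M}$. Then
\begin{equation}\label{dm}
d\ln m=\frac35\Big(\frac p\gamma-1\Big)d\ln\psi_0-\frac p\gamma\,d\ln\psi_2 .
\end{equation}
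The lighter body has $p=(1+\delta)/(2\delta)-3/5\ge2/5>\gamma$. The heavier body has $p=-(1-\delta)/(2\delta)-3/5<0$. In both cases the two coefficients in (\ref{dm}) have opposite signs. Since $\lambda_0>\lambda_2=5/4$, the first inequality follows from (\ref{grad}).

For the second inequality, $\beta-4\pi=\psi_3/(4\pi M\psi_0)$ gives
\[
\Lambda^{-1}\nabla\beta=\lambda_3^{-1}\nabla\beta+(\beta-4\pi)\,(\lambda_3^{-1}-\Lambda^{-1})\,\nabla\ln(M\psi_0).
\]
Equation (\ref{dm}) with $p=-3/5$ applies to $M$. It shows that $\nabla\ln(M\psi_0)$ has the same signs as $\nabla\ln M$, and components that are no larger in magnitude. Finally $\lambda_3^{-1}<1.04$ and $0<\lambda_3^{-1}-\lambda_2^{-1}<\lambda_3^{-1}-\lambda_0^{-1}<0.53$. The triangle inequality completes the proof. \hfill$\Box$

\medskip
For $f_s=10$ Hz and $\iota=\pi/3$, Eq.~(\ref{sizes}) gives $4C/5\approx3.5$ for $(10,100)\,M_\odot$ and $4C/5\approx7.4$ for $(1,10)\,M_\odot$. These factors are upper bounds that ignore all other harmonics. They do not grow with the SNR.

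\emph{Testing the Kerr bound.}
Two Kerr black holes satisfy\cite{spectroscopy}
\[
B\equiv|\beta|-(113-76\eta)/12\le0 ,
\]
which refines the criterion $|\beta|\le113/12$ of Ref.~\refcite{source}. Keep $M$ and $\beta$ in fixed ranges, with $\eta$ of order $1/N$. By (\ref{psis}), near $B=0$ a change of $\psi$ by a small amount changes $B$ by $1/N$ times that amount, up to bounded factors in the direction of $\psi_3$.

Theorem 3(b) then shows that with restricted waveforms a miscalibrated Kerr binary can exactly imitate a violation of size $1/(KN)$. No SNR is high enough to expose this.

With the harmonics included, Theorem 3(a) and the delta method make $\tilde B=B(\tilde\psi)$ asymptotically normal. Its standard error $\Delta B$ is of order $1/(\rho N)$, and is estimated consistently by inserting $\hat g$ and $\tilde\theta$. Declare a violation when $\tilde B>3\Delta B$. The asymptotic false alarm probability is at most the one-sided Gaussian value, $0.00135$, for every response in ${\cal G}$. Any violation with $\rho NB\to\infty$ is detected with probability tending to one. The test thus regains the scaling it has in a perfectly calibrated detector.

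\emph{Mass reach without a phase model.}
Errors in the waveform phase are usually described in the same way as calibration errors,\cite{Read} and for one harmonic the two cannot be told apart. With three harmonics they can, provided the binary is light enough.

The response adds the same group delay to every harmonic at a given frequency. It therefore drops out of the delays $t(f/k)-t(f/l)$ for $k<l$. These are observable for $f_s\le f\le kF_{\rm max}$, where $F_{\rm max}$ is the final orbital frequency. Suppose that the highest harmonic is $m\ge3$ and that $m-1$ and $m-2$ are also present. Let $t(F)$ be any smooth function with positive derivative.

\medskip\noindent{\bf Theorem 5.} {\it Let $F_{\rm max}>f_s/m$. The delays determine $t(F)$ on $[f_s/m,F_{\rm max}]$, up to an additive constant, if and only if
\[
F_{\rm max}\ge\frac{m\,f_s}{(m-1)(m-2)} .
\]}

\noindent\emph{Proof.}
The argument is that of the periodicity theorem of Fine and Wilf.\cite{FineWilf} Let $u=\ln(mF/f_s)$, which ranges over $[0,L]$, and let $T(u)$ be the difference of two candidates for $t$. The delays of all pairs follow from those of the pairs $(k,m)$. So the candidates have equal delays exactly when $T$ has the periods $\ln(m/k)$ within $[0,L]$.

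Put $p=\ln[m/(m-1)]$ and $q=\ln[m/(m-2)]$. The stated condition reads $L\ge p+q$. The ratio $p/q$ is irrational, because a prime factor of $m-1$ divides neither $m$ nor $m-2$. On $[0,p+q)$, consider the map sending $u$ to $u+p$ if $u<q$, and to $u-q$ otherwise. This is an irrational rotation, so all its orbits are dense.

If $L\ge p+q$, then $T$ is invariant under the rotation and hence constant on $[0,p+q)$. The period $p$ makes it constant on $[0,L]$.

Now let $L<p+q$. Harmonics with $k\le m-3$ impose nothing, since $m(m-3)<(m-1)(m-2)$ makes their periods exceed $p+q$. Every relation imposed by $p$ or $q$ is a step of the rotation, and every orbit enters the gap $(L,p+q)$ in both directions. Each point is therefore linked to only finitely many others. Choose a point of $(0,L)$ outside the countable set $\{0,L\}+p{\bf Z}+q{\bf Z}$, and place identical narrow bumps at all points linked to it. This gives a smooth nonconstant $T$ with all the required periods. Adding a small multiple of it to $t$ keeps the derivative positive. \hfill$\Box$

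\medskip
Take $F_{\rm max}=(6^{3/2}2\pi M)^{-1}$. The mass reach for this model-free reconstruction is then the fraction $(m-1)(m-2)/m^2$ of the largest mass whose signal enters the band. With the seven harmonics of Ref.~\refcite{spectroscopy} the fraction is $30/49$, which is about $940\,M_\odot$ for $f_s=10$ Hz. Theorem 5 is a uniqueness statement for exact delays, and we make no claim about its stability in noise.

\emph{Range of validity.}
We have assumed quasi-circular, non-precessing inspiral in the stationary phase approximation, a smooth noise curve, and a linear response that does not drift during the signal. Smoothness of the response is essential. An error that is independent at each frequency can absorb any change of the signal, and then the floor of Ref.~\refcite{Essick} remains. Theorems 1--4 take the waveform model to be correct, and we have not evaluated the constants $K$ for a particular instrument. The overall amplitude is degenerate with the response, so distances, and with them source-frame masses, still need an absolute calibration. The redshifted masses and the test of the Kerr bound do not.

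\end{document}
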